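\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{sectsty}
\numberwithin{equation}{section}
\allsectionsfont{\centering}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\begin{document}

\title{Six conjugates suffice: a short proof for structures with
stationary weak independence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We give a short proof of the theorem of Li \cite{li} on products of conjugates
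in the automorphism group of a structure with a stationary weak independence
relation. The proof is one back-and-forth construction and uses no descriptive
set theory. It also lowers the number of conjugates from eight to six.

\section{Introduction}

A countable relational structure $\M$ is \emph{homogeneous} when the
isomorphisms between its finite substructures are all restrictions of
automorphisms. For many such $\M$, the group $Aut(\M)$ is simple. Adapting a
Baire category method of Lascar \cite{lascar}, Macpherson and Tent \cite{mt}
proved this for non-trivial transitive structures with free amalgamation. Tent
and Ziegler \cite{tz} extended the method to structures with a
\emph{stationary independence relation}. Li removed the symmetry axiom from
that notion, in order to treat some asymmetric examples of Cherlin
\cite{cherlin}, and obtained the following. The terms are defined in Section 2.

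\begin{thm}\label{li}(\cite[Theorem 1.2]{li})
Let $\M$ be a countable structure carrying a stationary weak independence
relation, and let $g\in Aut(\M)$. If each of $g$, $g^{-1}$ moves almost
$R$-maximally and almost $L$-maximally, then every automorphism of $\M$ is a
product of eight conjugates of $g$.
\end{thm}

This theorem and its corollaries remain a basic tool for determining normal
subgroups; see \cite{bswy} for recent applications. The proof in \cite{li}
follows that of \cite{tz}. A six-step construction puts a sequence of four
conjugates of $g$ into an independent position, and further lemmas show that the
product map sends non-empty open sets to somewhere dense sets. The argument is
then completed using a dense conjugacy class, the Baire category theorem, the
Baire property of analytic sets and the topological zero-one law. In a related
setting, Calderoni, Kwiatkowska and Tent \cite[Proposition 3.2]{ckt} shortened
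the six-step construction, while keeping the rest of this plan.

We will prove the following stronger statement directly from the axioms.

\begin{thm}\label{main}
Under the hypotheses of Theorem \ref{li}, every automorphism of $\M$ is a
product of six conjugates of $g$.
\end{thm}

To deduce Theorem \ref{li} for an automorphism $f$, apply Theorem \ref{main} to
$fg^{-2}$.

From \cite{tz} we keep the idea of following a finite set along a sequence of
conjugates of $g$, and of altering each conjugate by automorphisms that fix what
has already been built. The new point is that, for a sequence of three
conjugates, a single independence condition reproduces itself. It allows us to
extend the sequence from left to right, and the extension satisfies the same
condition read from right to left. We can therefore go back and forth, and no
category argument is needed. The proof is in Section 2. In Section 3 we improve
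some related bounds.

We use the following notation. Put $G=Aut(\M)$ and $g^a=aga^{-1}$, so that
$(g^a)^c=g^{ca}$. The pointwise stabiliser of a finite set $B$ is $G_{(B)}$, and
$AB$ means $A\cup B$. As in \cite{li,tz}, the \emph{type} $tp(x/B)$ of a tuple
$x$ is its $G_{(B)}$-orbit, whose members are its \emph{realisations}. Tuples are
finite. They may be empty, have repeated entries or meet $B$, and where a set is
expected a tuple stands for its set of entries. A tuple $y$ \emph{extends} $x$
if $x$ is an initial segment of $y$.

\section{Stationary Weak Independence Relation}

We begin with the definitions from \cite{li}.

\begin{dfn}\label{swir}
A ternary relation $A\ind_B C$ on the finite subsets of $\M$ is a
\emph{stationary weak independence relation} if it has the following properties.
\begin{enumerate}[(i)]
\item Invariance: $A\ind_B C$ implies $gA\ind_{gB}gC$ for all $g\in G$.
\item Monotonicity: $A\ind_B CD$ implies $A\ind_B C$ and $A\ind_{BC}D$.
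Likewise $AD\ind_B C$ implies $A\ind_B C$ and $D\ind_{AB}C$.
\item Transitivity: suppose $A\ind_B C$. Then $A\ind_{BC}D$ implies $A\ind_B D$,
and $D\ind_{AB}C$ implies $D\ind_B C$.
\item Existence: for finite $B,C$, each type over $B$ has realisations $x,x'$
with $x\ind_B C$ and $C\ind_B x'$.
\item Stationarity: suppose $tp(x/B)=tp(x'/B)$. If $x\ind_B C$ and $x'\ind_B C$,
or if $C\ind_B x$ and $C\ind_B x'$, then $tp(x/BC)=tp(x'/BC)$.
\end{enumerate}
A relation of this kind that is symmetric in $A$ and $C$ is a \emph{stationary
independence relation}.
\end{dfn}

\begin{ex}
On a countably infinite set with no structure, the condition $A\cap C\subseteq B$
defines a stationary independence relation. An asymmetric example, on
$(\mathbb{Q},\leq)$, is given in \cite[Example 2.2]{li}.
\end{ex}

From now on $\M$ is countable and $\ind$ is a stationary weak independence
relation on $\M$.

\begin{dfn}
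An automorphism $g$ \emph{moves almost $R$-maximally} if every type over every
finite set $X$ has a realisation $x$ with $x\ind_X g(x)$. It \emph{moves almost
$L$-maximally} if every such type has a realisation $x$ with $g(x)\ind_X x$.
\end{dfn}

These properties will be used only in the following form, which also appears at
the start of the proof of Lemma 3.5 in \cite{tz}.

\begin{lem}\label{move}
Let $g,a\in G$, let $F$ be a finite set and let $y$ be a tuple.

I. If $g$ moves almost $L$-maximally, then $g^{ca}(y)\ind_F y$ for some
$c\in G_{(F)}$.

II. If $g$ moves almost $R$-maximally, then $y\ind_F g^{ca}(y)$ for some
$c\in G_{(F)}$.
\end{lem}

\begin{proof}
For I, take $w$ realising $tp(a^{-1}y/a^{-1}F)$ with $g(w)\ind_{a^{-1}F}w$. Then
$a(w)$ realises $tp(y/F)$, so $ca(w)=y$ for some $c\in G_{(F)}$. Now apply $ca$
and use Invariance. For II, exchange the two sides of $\ind$.
\end{proof}

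We will \emph{adjust $a$ over $F$} by replacing $a$ with $ca$ for some
$c\in G_{(F)}$. If $g^a$ maps a tuple in $F$ to a tuple in $F$, it still does so
after the adjustment.

\begin{dfn}
A \emph{$g$-chain} $(a;x)$ consists of $a_1,a_2,a_3\in G$ and tuples
$x_0,\ldots,x_3$ such that $g^{a_i}(x_{i-1})=x_i$ for $i=1,2,3$. It is
\emph{open} if
\[ x_1\ind_{x_2}x_3. \]
Its \emph{reverse} is the $g^{-1}$-chain $(a_3,a_2,a_1;x_3,x_2,x_1,x_0)$. A
$g$-chain $(b;y)$ \emph{refines} $(a;x)$ if each $y_i$ extends $x_i$ and each
$b_i$ is obtained by adjusting $a_i$ over $x_{i-1}x_i$.
\end{dfn}

Refinement is transitive and is preserved when both chains are reversed.

The next proposition is the core of the proof. Step 2 corresponds to Lemma 3.5
of \cite{tz} and Lemma 2.7 of \cite{li}. Step 3 uses a device from Proposition
3.2 of \cite{tz} and of \cite{ckt}: once a set contains its neighbours,
Existence supplies independence over it. Here the middle map of the chain
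performs both tasks.

\begin{prop}\label{one}
Suppose that $g$ moves almost $L$-maximally and $g^{-1}$ moves almost
$R$-maximally. Let $(a;x)$ be an open $g$-chain and let $m\in\M$. Then there is a
finite set $E$ such that every tuple $y_0$ extending $x_0$ and containing $E$ is
the first tuple of a refinement $(b;y)$ satisfying
\begin{enumerate}[(i)]
\item $m,\ b_1(m),\ b_2(m)\in y_1$;
\item $y_2\ind_{y_1}y_0$, that is, the reverse of $(b;y)$ is open;
\item $y_3\ind_{x_3}y_2$.
\end{enumerate}
\end{prop}

\begin{proof}
We adjust $a_2$ and $a_3$ and let $b_1,b_2,b_3$ be the final values of
$a_1,a_2,a_3$. We write $h_i$ for the current value of $g^{a_i}$.

Step 1. By Existence, adjust $a_2$ over $x_1x_2$ so that the set
$Z=x_1x_2\cup\{a_2(m)\}$ satisfies $Z\ind_{x_1x_2}x_3$. As the chain is open,
Transitivity gives
\begin{equation}\label{Z}
Z\ind_{x_2}x_3.
\end{equation}
Put $E=h_1^{-1}(Z\cup x_3\cup\{m,a_1(m)\})$. Given $y_0$ as in the statement, let
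$y_1=h_1(y_0)$, so that $Zx_3\subseteq y_1$. The remaining adjustments of $a_2$
fix $Z$ pointwise and so do not change $a_2(m)$. Thus (i) holds.

Step 2. By Lemma \ref{move}.I, adjust $a_2$ over $Z$ so that
$h_2(y_1)\ind_Z y_1$. Monotonicity gives $h_2(y_1)\ind_Z x_3$. Since
$x_2\subseteq Z$, Transitivity and (\ref{Z}) give
\begin{equation}\label{Y}
h_2(y_1)\ind_{x_2}x_3.
\end{equation}

Step 3. Adjusting $a_2$ by $c\in G_{(y_1)}$ replaces $h_2(y_1)$ with
$ch_2(y_1)$. This preserves (\ref{Y}), because $x_2x_3\subseteq y_1$. By
Existence, we can choose $c$ so that the new tuple $y_2=h_2(y_1)$ satisfies (ii).

Step 4. By Lemma \ref{move}.II for $g^{-1}$, adjust $a_3$ over $x_2x_3$ so that
$y_2\ind_{x_2x_3}h_3^{-1}(y_2)$. Transitivity and (\ref{Y}) give
$y_2\ind_{x_2}h_3^{-1}(y_2)$. Put $y_3=h_3(y_2)$ and apply $h_3$ to obtain (iii).

Each adjustment of $a_i$ was over a set containing $x_{i-1}x_i$, so $(b;y)$
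refines $(a;x)$.
\end{proof}

For $u,v\in G$, call two chains $(a;x)$ and $(a';x')$ \emph{$(u,v)$-matched} if
$x_0'=u(x_0)$ and $x_3'=v(x_3)$. Condition (iii) lets us refine two matched
chains together. Giving them a common independent endpoint is the idea of
Proposition 3.4 in \cite{tz}.

\begin{prop}\label{two}
Let $g$ and $g'$ both satisfy the hypothesis of Proposition \ref{one}, and let
$m\in\M$. Suppose that a $g$-chain $(a;x)$ and a $g'$-chain $(a';x')$ are open
and $(u,v)$-matched. Then they have $(u,v)$-matched refinements, each satisfying
(i) and (ii) of Proposition \ref{one}.
\end{prop}

\begin{proof}
Let $E,E'$ be the sets given by Proposition \ref{one}. Extend $x_0$ to a tuple
$y_0$ containing $E\cup u^{-1}(E')$, and take the resulting refinements $(b;y)$
and $(b';y')$, where $y_0'=u(y_0)$. It remains to match their last tuples.

Some automorphism maps $y_3$ to $v^{-1}(y_3')$, since both are images of $y_0$.
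These tuples both extend $x_3$, so they have the same type over $x_3$. By
Existence, this type has a realisation $z$ with
\[ z\ind_{x_3}y_2\,v^{-1}(y_2'). \]
By Monotonicity, (iii) and Stationarity, there is $c\in G_{(y_2x_3)}$ with
$c(y_3)=z$. Replace $b_3$ with $cb_3$ and $y_3$ with $z$. The result is still a
refinement of $(a;x)$, and (i) and (ii) are unaffected. Likewise $v(z)$ realises
$tp(y_3'/x_3')$ and $v(z)\ind_{x_3'}y_2'$, so the same argument replaces $y_3'$
with $v(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $f\in G$ and list the elements of $\M$ as $m_0,m_1,\ldots$. Both $g$ and
$g^{-1}$ satisfy the hypothesis of Proposition \ref{one}. We repeatedly refine an
open $g$-chain $(a;x)$ and an open $g^{-1}$-chain $(a';x')$ that are
$(f,1)$-matched. At the start all tuples are empty and all $a_i,a_i'$ are $1$.
These chains are open, as $\emptyset\ind_\emptyset\emptyset$ by Existence and
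Monotonicity.

At stage $n$, apply Proposition \ref{two} with $m=m_n$. The reverses of the new
chains are open and $(1,f)$-matched. Apply Proposition \ref{two} to them, again
with $m=m_n$, and reverse the results. We are back to two open $(f,1)$-matched
chains, which refine the ones we started with.

Consider the first chain. By (i), the first half of stage $n$ puts $m_n$,
$a_1(m_n)$, $a_2(m_n)$ into $x_1$, and the second half puts $m_n$, $a_3(m_n)$
into $x_2$. So every later adjustment of $a_i$ fixes both $a_i(m_n)$ and $m_n$,
and the values $a_i(m_n)$ and $a_i^{-1}(m_n)$ never change again. Hence $a_i$
converges pointwise to a bijection $\alpha_i$. It agrees with some automorphism
on each finite set, so $\alpha_i\in G$. In the same way $a_i'$ converges to some
$\alpha_i'\in G$. Put
\[ H=g^{\alpha_3}g^{\alpha_2}g^{\alpha_1},\qquad
   K=(g^{-1})^{\alpha_3'}(g^{-1})^{\alpha_2'}(g^{-1})^{\alpha_1'}. \]

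For the chains at any given stage we have $\alpha_i\in G_{(x_{i-1}x_i)}a_i$, so
$g^{\alpha_i}(x_{i-1})=x_i$, and similarly for the second chain. Therefore
\[ H(x_0)=x_3=x_3'=K(x_0')=Kf(x_0). \]
The tuples $x_1$ exhaust $\M$, hence so do the tuples
$x_0=(g^{\alpha_1})^{-1}(x_1)$. Thus $H=Kf$, that is,
\[ f=g^{\alpha_1'}g^{\alpha_2'}g^{\alpha_3'}g^{\alpha_3}g^{\alpha_2}g^{\alpha_1}.
\qedhere \]
\end{proof}

\section{Applications}

For a stationary independence relation, Tent and Ziegler say that $g$
\emph{moves maximally} if every type over every finite set $X$ has a realisation
$x$ with $x\ind_X g(X)g(x)$ and $xX\ind_{g(X)}g(x)$. The following improves the
bound of eight in \cite[Corollary 2.10]{tz}.

\begin{coro}
If $\ind$ is symmetric and $g$ moves maximally, then every element of $G$ is a
product of six conjugates of $g$.
\end{coro}

\begin{proof}
As noted in \cite{tz}, $g^{-1}$ also moves maximally. By Monotonicity and
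symmetry, Theorem \ref{main} applies.
\end{proof}

Under the hypothesis of the next corollary, \cite[Corollary 2.16]{li} gives
sixteen conjugates, by first constructing a suitable commutator. Our argument
applies without that construction.

\begin{coro}
If $g$ moves almost $R$-maximally and $g^{-1}$ moves almost $L$-maximally, then
every element of $G$ is a product of three conjugates of $g$ followed by three
conjugates of $g^{-1}$.
\end{coro}

\begin{proof}
Let $A\ind^*_B C$ mean $C\ind_B A$. This is again a stationary weak independence
relation, and passing to it exchanges $R$ and $L$. So Propositions \ref{one} and
\ref{two} apply to $g^{-1}$-chains for $\ind$, and to $g$-chains for $\ind^*$. In
Step 3 of Proposition \ref{one}, Existence allows us to obtain (ii) for whichever
of the two relations we wish.

Now run the proof of Theorem \ref{main} with two $g^{-1}$-chains. In the first
half of each stage use $\ind$, and make the reverses open for $\ind^*$. In the
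second half use $\ind^*$, and make the resulting $g^{-1}$-chains open for $\ind$.
We obtain $f=K^{-1}H$, where $H$ and $K$ are each products of three conjugates
of $g^{-1}$.
\end{proof}

\section{Further Work}

We do not know whether six is the best bound in Theorem \ref{main}. For the
random graph, Truss \cite{truss} showed that three conjugates suffice. Our
construction starts from empty chains, and so uses independence over the empty
set. It would be interesting to adapt it to the \emph{local} independence
relations of \cite{tz}, which are defined only over non-empty sets and are not
treated here or in \cite{li}.

\end{document}
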